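\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{From the Kink of the Enthalpy to the Divergence of the
Relaxation Time:\\ A Rigorous Approach to the Ideal Glass Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideal glass transition has been described as a dynamic phase
transition at which the $\alpha$-relaxation frequency jumps to zero
while the enthalpy shows a kink. We prove that these two features
exclude each other for local jump dynamics with detailed balance.
An inequality between static and dynamic susceptibilities shows that,
in $d$ dimensions, a drop of the equilibrium specific heat at $T_{gs}$
forces $\tau_\alpha\geq c\,(T-T_{gs})^{-4/(d+2)}$. A solvable model of
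elastic clusters attains this law up to a logarithmic factor. The
exponent, $4/5$ in three dimensions, is therefore optimal.
\end{abstract}

\maketitle

Since the work of Gibbs and DiMarzio \cite{GIB58} the kink of the
enthalpy at the thermal glass transition has often been read as the
trace of an ideal transition at a lower temperature $T_{gs}$. Entropy
theories \cite{ADA65,KIR89,BOU04} associate with it a divergence of the
structural relaxation time $\tau_\alpha$. Their mean-field basis is by
now well developed \cite{PAR20}, but in finite dimensions the step from
thermodynamics to dynamics rests on scaling assumptions \cite{PIC26}.
Experiments have not established a divergence either
\cite{HEC08,ZHA12,YOO18}. Kr\"uger {\em et al.} \cite{KRU01} proposed a
description which does without one. They let $\tau_\alpha$ follow an
Arrhenius law down to $T_{gs}$ and become infinite below. From this
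cut-off and from {\em ad hoc} mixing rules they obtained the kink of the
specific volume, the onset of rigidity and the shift of the operative
glass temperature $T_g$ with the experimental time.

The rigorous results known to us do not decide whether a microscopic
system can behave in this way. The classical bounds
\cite{HAL73,LI89} state that a relaxation time is at least proportional
to the corresponding static susceptibility. At a kink the latter stays
finite. Montanari and Semerjian \cite{MON06} bound the time by the
point-to-set length, and Masaoka {\em et al.} \cite{MAS24} prove
$z\geq2$ for the dynamic exponent when correlations decay algebraically.
Both results need information on spatial correlations which a
calorimetric curve does not contain.

Here we derive the divergence of $\tau_\alpha$ from the kink alone and
determine the smallest exponent with which it can occur. Our assumptions
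are the following:

i.) The sample is a periodic cube of $N=n^d$ cells. The state of a cell
is arbitrary, e.g.\ a spin or a list of molecular positions. Distances
are measured in the maximum norm. ii.) The energy is $H=\sum_xh_x$. Each
$h_x$ is a bounded function of the cells within a distance $r\geq1$ of
$x$. The equilibrium measure is $\mu=Z^{-1}\ee^{-\beta H}\rho$, where
$\beta=1/k_BT$ and $\rho$ is any finite measure independent of $\beta$.
If the cells carry a volume, $H$ may be the enthalpy. iii.) The
configuration $\sigma$ changes by jumps. A move at $x$ has the rate
$k_x(\sigma,\dd\sigma')$, and it reads and alters only cells within the
distance $r$ of $x$. The moves at each $x$ obey detailed balance, i.e.\
$\mu(\dd\sigma)k_x(\sigma,\dd\sigma')$ is symmetric. iv.) The total rate
of the moves at $x$ is at most one, and a move changes $H$ by at most
one. This fixes the units of time and energy. v.) For $n\to\infty$ the
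function $p(\beta)=N^{-1}\ln Z$ converges near $\beta_{gs}$. The limit
has a continuous first derivative, and a continuous second derivative for
$\beta\neq\beta_{gs}$. The latter tends to $\chi_l$ from the liquid side
$\beta<\beta_{gs}$ and to $\chi_g$ from the glass side, with
$\Delta\chi=\chi_l-\chi_g>0$.

Since $k_B\beta^2p''$ is the specific heat, (v) is the kink of the
enthalpy. It will be used only at the end of the argument. Assumptions
(i--iv) admit quenched disorder, kinetic constraints and conservation
laws. They also cover Monte Carlo dynamics of molecules with hard cores
and bounded forces of finite range. Neither ergodicity nor a decay of
correlations is required.

We write $\av{\cdot}$ for the average over $\mu$,
$\nabla F=F(\sigma')-F(\sigma)$, and $\aav{\cdot}_x$ for the integral
over $\mu(\dd\sigma)k_x(\sigma,\dd\sigma')$. The generator of the
dynamics is $-A$, where $A=\sum_xa_x$ and
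$a_xF=-\int k_x(\sigma,\dd\sigma')\nabla F$. By (iii) and (iv)
\begin{equation}
\av{F_1a_xF_2}=\tfrac12\aav{\nabla F_1\nabla F_2}_x ,\qquad
0\leq a_x\leq2 .
\label{dirichlet}
\end{equation}
The linear response of the energy per cell, a time $s$ after a step in
$-\beta$, is $N^{-1}\av{H(1-\ee^{-sA})H}$. Averaging it with the weight
$\ee^{-s/t}/t$ gives the susceptibility on the experimental time scale
$t$,
\begin{align}
N\chi(\beta,t)&=\av{H\,tA(1+tA)^{-1}H}\nonumber\\
&=\min_F\left\{\av{(H-F)^2}+t\av{FAF}\right\}.
\label{chi}
\end{align}
This is the quantity of specific heat spectroscopy \cite{BIR85,NIE96},
taken at an imaginary frequency. It increases with $t$, and a Debye
process of time $\tau$ contributes to it in proportion to
$1/(1+\tau/t)$. We compare it with the static susceptibility averaged
over a window $\delta\neq0$ of either sign,
\begin{align}
\bar\chi(\beta,\delta)
&=2\int_0^1(1-u)\,p''(\beta+u\delta)\,\dd u\nonumber\\
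&=\frac{2}{N\delta^2}\ln\av{\ee^{-\delta(H-\av{H})}} .
\label{window}
\end{align}

Our main result is the following inequality. {\em Under (i--iv) there is
a constant $C$, depending only on $d$ and $r$, such that for every sample
size, every $\delta\neq0$ and every $t\geq1$}
\begin{equation}
\bar\chi(\beta,\delta)\geq
\left(1-C\,t^{1/2}|\delta|^{2/(d+2)}\right)\chi(\beta,t).
\label{main}
\end{equation}
Thus a response which develops within the time $t$ at one temperature
cannot disappear from the equilibrium state within a window much narrower
than $t^{-(d+2)/4}$. The proof uses cavities with frozen walls, a device
taken from ref.\ \cite{BOU04}. It has three steps: a) We construct a
nonlinear response for one cavity. b) We combine many cavities into a
trial state at $\beta+\delta$. c) We show that the walls hardly reduce
the dynamic susceptibility.

a) Let $Q$ be a cube of $V=\ell^d$ cells with $|\delta|\sqrt{tV}\leq1$.
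Put $A_Q=\sum_{x\in Q}a_x$, and let $I_Q$ be the minimum in eq.\
(\ref{chi}) with $A_Q$ in place of $A$. Let $H_Q$ be the sum of the $h_x$
with $x$ within $2r$ of $Q$. It depends only on the set $Q^+$ of cells
within $3r$ of $Q$. The moves of $Q$ leave $H-H_Q$ unchanged, so $I_Q$
can be computed with $H_Q$ in place of $H$. We look for a function $G$ of
the cells in $Q^+$ which solves
\begin{equation}
tA_QG=\theta(U),\quad U=H_Q-G,\quad
\theta(u)=\frac{1-\ee^{-\delta u}}{\delta}.
\label{nonlinear}
\end{equation}
A bounded solution exists. Indeed, let $M=\sup|H_Q|$ and
$\kappa^{-1}=tV+\ee^{2|\delta|M}$. On the functions of $Q^+$ with
$|G|\leq M$ the map
$G\mapsto G+\kappa[\theta(H_Q-G)-tA_QG]$ preserves the order. It does not
raise the constant $M$ or lower the constant $-M$, and it contracts the
supremum norm by the factor $1-\kappa\ee^{-2|\delta|M}$. Its fixed point
solves eq.\ (\ref{nonlinear}).

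As is customary for elliptic equations, we multiply eq.\
(\ref{nonlinear}) by a power of the unknown. With $U'=U(\sigma')$ we have
$\nabla(U^3)=(U^2+UU'+U'^2)\nabla U$, and the bracket lies between $0$
and $\frac32(U^2+U'^2)$. Moreover
$\nabla G\nabla U=(\nabla H-\nabla U)\nabla U\leq\frac14$ by (iv). Eq.\
(\ref{dirichlet}) then gives
\begin{equation}
\av{U^3\theta(U)}=\frac t2\sum_{x\in Q}\aav{\nabla G\,\nabla(U^3)}_x
\leq\frac38\,tV\av{U^2}.
\label{moment}
\end{equation}
Now let $\Phi(u)=2(\ee^{-\delta u}-1+\delta u)/\delta^2$. Taylor's
formula yields $\Phi(u)\geq u^2$ for $\delta u\leq0$. For $\delta u\geq0$
it yields $\Phi(u)\geq u^2\ee^{-\delta u}$, and there
$|\theta(u)|\leq|u|$. In both cases
$u^2-\Phi(u)\leq|\delta u|\,[u^3\theta(u)]^{1/2}$. From the Schwarz
inequality and eq.\ (\ref{moment}) we get
$\av{\Phi(U)}\geq(1-|\delta|\sqrt{tV})\av{U^2}$. Since $G$ is admissible
in the minimum defining $I_Q$,
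\begin{equation}
\av{\Phi(U)}+2t\av{GA_QG}\geq(1-|\delta|\sqrt{tV})\,I_Q .
\label{cavity}
\end{equation}

b) Take cubes $Q_j$ of side $\ell$ with disjoint sets $Q_j^+$, and label
the functions of step a) by $j$. If $F$ is unchanged by the moves of
$Q_j$, then $A_{Q_j}F=0$. Because
$\ee^{-\delta U_j}=1-\delta tA_{Q_j}G_j$, this implies
$\av{F\ee^{-\delta U_j}}=\av{F}$. The functions $U_i$ and $G_i$ with
$i\neq j$ have this property, and so has $H_0=H-\sum_iH_{Q_i}$. For the
product $\Pi=\prod_j\ee^{-\delta U_j}$ we can therefore remove the
factors one after the other. We find $\av{\Pi}=1$,
$\av{\Pi H_0}=\av{H_0}$ and
\[
\av{\Pi G_j}=\av{G_j}-\delta t\av{G_jA_{Q_j}G_j}.
\]
We write $\ee^{-\delta H}=\Pi\exp[-\delta(H_0+\sum_jG_j)]$ and apply
Jensen's inequality to the probability measure $\Pi\mu$, with the result
\[
\ln\av{\ee^{-\delta(H-\av{H})}}\geq
\sum_j\left[\delta\av{U_j}+\delta^2t\av{G_jA_{Q_j}G_j}\right].
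\]
Since $\av{\ee^{-\delta U_j}}=1$, we have
$\delta\av{U_j}=\frac12\delta^2\av{\Phi(U_j)}$. Eqs.\
(\ref{window},\ref{cavity}) now yield
\begin{equation}
N\bar\chi\geq(1-|\delta|\sqrt{t\ell^d})\sum_jI_{Q_j}.
\label{array}
\end{equation}
No statistical independence of the cavities has been assumed.

c) The last step adapts Knabe's finite-size argument for spectral gaps
\cite{KNA88}, with the weights introduced by Gosset and Mozgunov
\cite{GOS16} (see also \cite{ANS20,LEM24}). We need it for the whole
response function, because the gap may vanish far above $T_{gs}$. Let
$J=(1+tA)^{-1}H$, so that
\begin{equation}
N\chi=t\av{HAJ}=t\av{JAJ}+t^2\av{(AJ)^2}.
\label{J}
\end{equation}
For a cube $Q$ of side $\ell<n$ define
$w(x)=\min\{1,{\rm dist}(x,Q^c)/\sqrt t\}$. For each translation $z$ put
$w_{xz}=w(x-z)$ and $B_z=\sum_xw_{xz}a_x$. Any function $F$ satisfies
\begin{align*}
\av{(H-F)^2}&\geq2t\av{(H-F)B_zJ}-t^2\av{(B_zJ)^2},\\
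\av{Fa_xF}&\geq2w_{xz}\av{Fa_xJ}-w_{xz}^2\av{Ja_xJ}.
\end{align*}
We add to the first line $t$ times the sum of the second over
$x\in Q+z$. Then $F$ cancels on the right, and
\begin{align}
I_{Q+z}\geq{}&2t\av{HB_zJ}-t^2\av{(B_zJ)^2}\nonumber\\
&-t\sum_xw_{xz}^2\av{Ja_xJ}.
\label{dual}
\end{align}
Let $W_1=\sum_xw(x)$, $W_2=\sum_xw(x)^2$ and
$D(y)=\frac12\sum_x[w(x+y)-w(x)]^2$. Then
\begin{align*}
\sum_z\av{(B_zJ)^2}={}&W_2\av{(AJ)^2}\\
&-\sum_{x,y}D(x-y)\av{(a_xJ)(a_yJ)}.
\end{align*}
For $|x-y|>2r$ the operators $a_x$ and $a_y$ commute, so their product is
non-negative and these terms may be dropped in an upper bound. For the
other terms $a_x^2\leq2a_x$ gives
$-\av{(a_xJ)(a_yJ)}\leq\av{Ja_xJ}+\av{Ja_yJ}$. Summing eq.\ (\ref{dual})
over $z$ and using eq.\ (\ref{J}), we obtain
\[
\sum_zI_{Q+z}\geq
\Big(2W_1-W_2-2t\sum_{|y|\leq2r}D(y)\Big)N\chi .
\]
Here $2W_1-W_2$ is at least the number of cells with $w=1$, hence at
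least $\ell^d-2d\sqrt t\,\ell^{d-1}$. For $|y|\leq2r$ the difference
$w(x+y)-w(x)$ is at most $2r/\sqrt t$ in modulus. It is non-zero for at
most $4d(\sqrt t+2r)\ell^{d-1}$ cells. As $t\geq1$, it follows that
\begin{equation}
\frac1N\sum_zI_{Q+z}\geq\ell^d\,(1-C_1\sqrt t/\ell)\,\chi
\label{walls}
\end{equation}
with a constant $C_1=C_1(d,r)$.

It remains to choose $\ell$. Let $\ell_*=|\delta|^{-2/(d+2)}$, so that
$|\delta|\sqrt{t\ell_*^d}=\sqrt t/\ell_*$. We may assume
$\ell_*\geq C\sqrt t$ with a large $C$, since eq.\ (\ref{main}) is
otherwise trivial. If $n\leq\ell_*$, we use the whole sample as the only
cavity, and eq.\ (\ref{array}) is already the claim. If $n>\ell_*$, let
$m=\lceil n/\ell_*\rceil$ and $\ell=\lfloor n/m\rfloor-6r$. Then
$\ell_*/4\leq\ell\leq\ell_*$ and $m\ell/n\geq1-2(6r+1)/\ell_*$. An array
of $m^d$ cubes with disjoint $Q_j^+$ fits into the sample. We average
eq.\ (\ref{array}) over all its translations and insert eq.\
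(\ref{walls}):
\[
\bar\chi\geq\Big(\frac{m\ell}{n}\Big)^d
\Big(1-\frac{\sqrt t}{\ell_*}\Big)
\Big(1-\frac{4C_1\sqrt t}{\ell_*}\Big)\chi .
\]
This proves eq.\ (\ref{main}).

We now add assumption (v) and consider the liquid at
$\beta=\beta_{gs}-\epsilon$. By convexity $p'$ converges together with
$p$, and so does $\bar\chi$. Eq.\ (\ref{main}) therefore holds for the
infinite sample, where $\chi$ denotes the upper limit for $n\to\infty$.
Let $t\geq1$ depend on $\epsilon$, and choose $\delta$ as the geometric
mean of $\epsilon$ and $t^{-(d+2)/4}$. If $t\epsilon^{4/(d+2)}\to0$, the
bracket in eq.\ (\ref{main}) tends to one. The window shrinks to zero and
lies almost entirely in the glass, so $\bar\chi\to\chi_g$. Hence
\begin{equation}
\limsup_{\epsilon\to0}\chi(\beta_{gs}-\epsilon,t)\leq\chi_g
\quad\mbox{if}\quad t\,\epsilon^{4/(d+2)}\to0 .
\label{frozen}
\end{equation}
On all these time scales the {\em entire} step $\Delta\chi$ is frozen,
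although the sample is an equilibrium liquid.

As in a spectroscopic experiment, we define $\tau_\alpha$ as the infimum
of the times $t\geq1$ at which $\chi(\beta,t)$ reaches the midpoint
$\chi_g+\Delta\chi/2$. For a Debye process of strength $\Delta\chi$ on a
fast background this is the Debye time. With $\delta=8\epsilon$, eq.\
(\ref{window}) gives $\bar\chi\to\chi_g+\frac{15}{64}\Delta\chi$, which
is less than $\chi_g+\Delta\chi/4$. For small $\epsilon$, eq.\
(\ref{main}) thus allows the midpoint to be reached only if
$C\sqrt t\,(8\epsilon)^{2/(d+2)}\geq\Delta\chi/(4\chi_l)$. {\em Under
(i--v) and for all sufficiently small $\epsilon>0$ we therefore have}
\begin{equation}
\tau_\alpha(\beta_{gs}-\epsilon)\geq
c\left(\frac{\Delta\chi}{\chi_l}\right)^2\epsilon^{-4/(d+2)},
\label{divergence}
\end{equation}
{\em where $c>0$ depends only on $d$ and $r$.}

Eq.\ (\ref{divergence}) replaces the cut-off law of ref.\ \cite{KRU01}.
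The frequency $\omega_\alpha=1/\tau_\alpha$ goes continuously to zero as
$T\downarrow T_{gs}$. The kink of the specific volume calculated there is
subject to the same conclusion, because by Ehrenfest's relations a jump
of the expansion coefficient comes with a jump of the specific heat. The
kinetic aspect follows as well. If $\tau_\alpha(T_g)$ equals the
experimental time $t$, and $T_g$ is close to $T_{gs}$, then
$T_g-T_{gs}\geq{\rm const}\cdot t^{-(d+2)/4}$. At any finite $t$ the
time scales cross strictly above the ideal transition.

The onset of rigidity can be treated with one further assumption. Let
$\Sigma$ be the microscopic shear stress. Suppose that it has the
properties required of $H$ in (ii) and (iv), and that $\av{\Sigma}=0$ by
symmetry. The static modulus $c_{44}^s$ is the Born term minus $\beta$
times the susceptibility of $\Sigma$ \cite{SQU69}. With a continuous Born
term, a jump of $c_{44}^s$ is a drop of this susceptibility, whose values
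we again call $\chi_l$ and $\chi_g$. We add a weight $\ee^{-f\Sigma}$ and
suppose that the limit $p(\beta,f)$ is finite near $(\beta_{gs},0)$. The
further assumption is that the linear range of the glass does not shrink
to zero at $T_{gs}$. More precisely, for a fixed $f_0>0$, all
$|f|\leq f_0$ and all $\beta$ slightly above $\beta_{gs}$,
\[
p(\beta,f)-p(\beta,0)\leq\tfrac12(\chi_g+\Delta\chi/8)f^2 .
\]
Being convex, $p$ is locally Lipschitz in $\beta$. At
$\beta_{gs}-\epsilon$ the average over the window $f$ is therefore at
most $\chi_g+\Delta\chi/8+{\rm const}\cdot\epsilon/f^2$. We take $f$ as a
large multiple of $\sqrt\epsilon$ and apply eq.\ (\ref{main}) to
$\Sigma$, with $\ee^{-\beta H}$ absorbed into $\rho$. As before, the
midpoint time of the stress is at least
${\rm const}\cdot\epsilon^{-2/(d+2)}$. Such a jump of the modulus thus
also excludes a cut-off. We make no claim that this second exponent is
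optimal.

The exponent in eqs.\ (\ref{main},\ref{divergence}) is optimal, as the
following model calculation shows. A cluster is a cube of $V=L^d$ cells,
$L\geq2$, with a real displacement $\varphi_x$ in each cell and the
energy $H=\sum_x\varphi_x$. One corner $o$ is tethered to the origin.
Every other cell $x$ is tethered to a nearest neighbour $x^-$ which is
one lattice step closer to $o$. The tethers form a tree. If $\nu_x$ is
the number of cells in the branch starting at $x$, then $\nu_o=V$ and
$\sum_{x\neq o}\nu_x\leq dLV$. We define the extensions $\xi_x$ by
\[
\varphi_o=s_o\xi_o,\qquad\varphi_x-\varphi_{x^-}=s_x\xi_x ,
\]
with $s_o=X/V$ and $s_x^{-2}=4(1+\nu_x/L)$ for $x\neq o$. The size and
the amplitude are fixed by a small number $\eta$ and a large number $K$,
\[
L=\lceil\eta^{-2/(d+2)}\rceil,\qquad X=K/\eta .
\]
The equilibrium weight is $\ee^{-\lambda H}\prod_x(1-\xi_x^2)^2$ for
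$|\xi_x|\leq1$, where $\lambda=\beta-\beta_{gs}+\eta$. Each $\varphi_x$
is redrawn from its conditional distribution at unit rate. It then
changes by at most one, so (i--iv) hold with $r=1$.

In terms of the extensions $H=\sum_xb_x\xi_x$, with $b_x=\nu_xs_x$ and
$b_o=X$. From the bound on $\sum\nu_x$ we get
\begin{equation}
\sum_{x\neq o}s_x^{-2}\leq4(d+1)V,\quad
\sum_{x\neq o}b_x^2\leq\frac d4L^{d+2}\leq\frac{C_2}{\eta^2}.
\label{sums}
\end{equation}
In particular $b_x\leq X$ for large $K$. The $\xi_x$ are independent,
with densities $q_x\propto(1-\xi^2)^2\ee^{-\lambda b_x\xi}$. The variance
of $H$ is $\sum_xb_x^2v(\lambda b_x)$, where $v(y)$ is the variance of
the density proportional to $(1-\xi^2)^2\ee^{-y\xi}$. Comparison with a
gamma distribution gives $v(y)\leq\min(1,12/y^2)$. Moreover
$\int v\,\dd y=2$, because $-v$ is the derivative of the mean, which runs
from $1$ to $-1$.

To bound the relaxation time of a cluster we use Stein's integration by
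parts \cite{STE86}. Let $Y=\xi_o-\av{\xi_o}$ and
$v_o=\av{Y^2}=v(\lambda X)$. Define $\psi(\xi_o)$ by
$(\psi q_o)'=-Yq_o$, with $\psi q_o=0$ at $\xi_o=\pm1$. This function is
bounded. With $P=\prod_xq_x$ put
\[
S_x=-\frac{s_o}{P}\,\frac{\partial(\psi P)}{\partial\varphi_x}.
\]
A common shift of all $\varphi_x$ changes only $\xi_o$, so
$\sum_xS_x=Y$. Since $\psi P$ vanishes at the boundary of its support,
$S_x$ has zero mean when the other displacements are fixed. For the
present dynamics $a_x$ is the projector onto functions with this
property. The Schwarz inequality therefore gives
$\av{FY}^2\leq\Theta\av{FAF}$ for every $F$, where
\[
\Theta=\sum_x\av{S_x^2}
=v_o+2s_o^2\av{\psi^2}\sum_{x\neq o}
\frac{\av{(q_x'/q_x)^2}}{s_x^2}.
\]
We have used that the $q_x'/q_x$ are independent and have zero mean. If
$|\lambda X|\leq R$, all averages in this formula and $1/v_o$ are bounded
by constants depending on $R$. By eq.\ (\ref{sums})
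\begin{equation}
\tau:=\frac{\Theta}{v_o}\leq1+C_R\frac{X^2}{V}
\leq1+C_RK^2\eta^{-4/(d+2)} .
\label{tau}
\end{equation}
Next we split $Xv_o=\av{HY}=\av{(H-F)Y}+\av{FY}$ and find
\[
X^2v_o^2\leq(v_o+\Theta/t)\left\{\av{(H-F)^2}+t\av{FAF}\right\}.
\]
By eq.\ (\ref{chi}) the cluster thus contributes to $N\chi$ at least
\begin{equation}
\frac{X^2v(\lambda X)}{1+\tau/t}.
\label{cluster}
\end{equation}
The same construction works for every $\xi_x$ if only the branch starting
at $x$ is shifted. It then gives a finite $\Theta$ also for
$Y=H-\av{H}$. Consequently the contribution of a cluster tends to the
full variance of $H$ for $t\to\infty$, uniformly when its parameters stay
bounded.

Consider first a sample made of one cluster, at $\lambda=0$ and
$\delta=\eta$. In eq.\ (\ref{window}) the root contributes at most
$2X/\eta$, and the other tethers at most $\sum_{x\neq o}b_x^2$. Hence
$N\bar\chi\leq(2K+C_2)/\eta^2$, whereas
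$N\chi\geq K^2v(0)/(2\eta^2)$ for $t\geq\tau$. For a large fixed $K$ we
have $\bar\chi\leq\chi/2$ already at
$t={\rm const}\cdot\delta^{-4/(d+2)}$, however small $\delta$ is. The
scale in eq.\ (\ref{main}) is therefore exact up to a constant.

A true kink arises from a mixture of independent clusters. Let
$K=\ln^2\eta$. For $0<\eta<\eta_0$ we place, per cell, $\dd\eta/X$
clusters with a parameter in $\dd\eta$. The remaining cells are inert.
The volume fraction of the clusters is at most
${\rm const}\cdot\int_0^{\eta_0}\eta^{(2-d)/(d+2)}\dd\eta$, so they fit
into the sample if $\eta_0$ is small. A finite sample contains only those
with $\eta$ above a threshold, which tends slowly to zero as
$n\to\infty$. At $\beta=\beta_{gs}-\epsilon$ we have
$\lambda=\eta-\epsilon$ and
\begin{equation}
p''=\int_0^{\eta_0}\!\dd\eta\,\Big[Xv(\lambda X)
+\frac1X\sum_{x\neq o}b_x^2v(\lambda b_x)\Big].
\label{mixture}
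\end{equation}
By eq.\ (\ref{sums}) the second term is bounded by the integrable
function ${\rm const}/(\eta\ln^2\eta)$. The same bound holds for the
first term where $|\eta-\epsilon|\geq|\epsilon|/2$, because there
$|\lambda|\geq\eta/3$. By dominated convergence these parts have a common
limit $\chi_g$ as $\epsilon\to0$ from either side.

The remaining range $|\eta-\epsilon|<\epsilon/2$ exists only in the
liquid, $\epsilon>0$. There we substitute $y=(\eta-\epsilon)X(\epsilon)$.
The ratio $X(\eta)/X(\epsilon)$ stays between two positive constants and
tends to one at fixed $y$. The contribution of this range thus tends to
$\int v\,\dd y=2$. The model satisfies (v) with $\Delta\chi=2$.

To estimate its $\tau_\alpha$, fix $\eta_1>0$ so small that the clusters
with $\eta\geq\eta_1$ supply more than $\chi_g-\frac14$ to eq.\
(\ref{mixture}) for small $\epsilon$. Their parameters are bounded, so
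they supply this amount to $\chi$ as well once $t$ exceeds a constant.
Fix also $R$ with $\int_{-R}^Rv\,\dd y>\frac32$. By eqs.\
(\ref{tau},\ref{cluster}) the clusters with $|y|\leq R$ supply more than
$\frac54$ to $\chi$ when $t$ is a large multiple of
$\epsilon^{-4/(d+2)}\ln^4\epsilon$. The midpoint $\chi_g+1$ has then been
passed. Together with eq.\ (\ref{divergence}) we obtain, in every
dimension and with positive constants $c_1,c_2$,
\begin{equation}
c_1\,\epsilon^{-4/(d+2)}\leq\tau_\alpha\leq
c_2\,\epsilon^{-4/(d+2)}\ln^4\epsilon .
\label{sharp}
\end{equation}
No larger exponent, and in particular no Vogel-Fulcher law, can be
deduced from (i--v).

The cluster model is built to test the bound and is not meant to describe
a particular material. Scaling theory indicates, however, that ordinary
systems come close to the same limit. On the critical isotherm of a
ferromagnet eq.\ (\ref{main}), applied to the magnetization in a field
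$h$, requires a time of at least $h^{-4/(d+2)}$. For the Ising model
dynamic scaling predicts the exponent $2/3$ in $d=4$, which equals the
bound. In $d=3$ it predicts $0.816$, using $z=2.0245$ \cite{HAS20},
compared with $0.8$. The value $4/(d+2)$ is also that of $z\nu$ at the
borderline $(d+z)\nu=2$ of the heuristic space-time Harris criterion
\cite{VOJ16}, if $z=2$.

For a comparison with experiments the unit of time matters. It is set by
the fastest local move and may itself depend on temperature. If the
Arrhenius time of ref.\ \cite{KRU01} is that of the fastest move, eq.\
(\ref{divergence}) multiplies it by a factor which diverges at $T_{gs}$.
If much faster moves exist, the bound becomes effective only extremely
close to $T_{gs}$. A steep but continuous rise of $\tau_\alpha$ which
looks like a cut-off at laboratory resolution is then not excluded. Our
proof does not cover inertial dynamics or purely kinetic transitions
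without a static anomaly \cite{TON06}. Nor does it decide whether real
liquids satisfy (v).

In conclusion, we have derived an exact relation, eq.\ (\ref{main}),
between the kinetic and the thermodynamic side of the glass transition.
For local jump dynamics with detailed balance it shows that a drop of the
equilibrium specific heat cannot be accompanied by a jump of
$\omega_\alpha$. The relaxation time has to diverge, in three dimensions
at least as $(T-T_{gs})^{-4/5}$, and the cluster model shows that this
exponent cannot be improved.

\end{document}
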